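\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BW}{\mathrm{BW}}
\newcommand{\eps}{\epsilon}
\newcommand{\rsd}{\textsf{rsd}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\title{The List Size of Barnes-Wall Lattices at Every Constant Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

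\begin{abstract}
\emph{List decoding} a lattice means finding all of its points in a given
ball. For the Barnes-Wall lattice in $\C^N$, $N=2^n$, Grigorescu and Peikert
proved that a ball whose squared radius is $1-\eps$ times the squared minimum
distance holds at most $4N^{16\log(1/\eps)}$ lattice points. This determines
the worst-case list size up to a polynomial, for radii below the minimum
distance.

We determine it up to a \emph{constant factor}, at \emph{every} constant
multiple of the minimum distance.
\begin{enumerate}
\item At relative squared radius $1-\eps$, the worst-case list size is
$\Theta_\eps(N^{\lfloor\log(1/\eps)\rfloor})$. It is also
$O((1/\eps)^{n+10})$ uniformly in $\eps$.
\item At relative squared radius $\eta\geq1$, it is
$\Theta_\eta(2^{\lfloor\eta\rfloor n(n+3)/2}\cdot N^{\alpha})$ for an explicit
integer $\alpha=\alpha(\eta)$.
\end{enumerate}
The second result rests on a structure theorem: a Barnes-Wall vector whose
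length is a bounded multiple of the minimum distance is a sum of boundedly many
minimal vectors, whatever the dimension.
\end{abstract}

\section{Introduction}

A point \emph{lattice} is a discrete additive subgroup of Euclidean space, and
it plays the same part for Euclidean noise that a linear code plays for Hamming
noise. Following Grigorescu and Peikert~\cite{GP}, we measure noise by the
\emph{relative squared distance} (\rsd) $\delta(x,y)=\frac1N\len{x-y}^2$ on
$\C^N$. Suppose that the minimum \rsd{} between lattice points is $1$. Then a
received word determines the transmitted point as long as the noise has \rsd{}
below $\frac14$. With more noise, one asks instead for the \emph{list} of all
lattice points within \rsd{} $\eta$ of the received word. The worst-case size
of this list measures how much ambiguity remains, and it is a lower bound on
the running time of any list decoder.

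\paragraph{The Johnson bound.}
Packing arguments alone show that the list has size $O_\eta(1)$ for
$\eta<\frac12$, and at most $4N$ for $\eta=\frac12$. Good bounds for larger
$\eta$ have to use the structure of the lattice. The work~\cite{GP} obtained
such bounds for the Barnes-Wall family~\cite{BW}, showing that its lists stay
polynomial for every constant $\eta<1$. It did not determine the degree of the
polynomial, and its upper bounds stop short of $\eta=1$.

\subsection{Contributions}

We find the degree, and we find the order of the list size for all constants
$\eta\geq1$ as well. Write $\G=\Z[i]$ and $\phi=1+i$. Logarithms are to
base~$2$.

\begin{definition}[Barnes-Wall lattice]
Set $\BW_0=\G$ and $\BW_n=\{[u,u+\phi v]:u,v\in\BW_{n-1}\}\subseteq\C^N$,
where $N=2^n$. Let $\ell(\eta,n)$ be the maximum, over $r\in\C^N$, of the
number of $w\in\BW_n$ with $\delta(r,w)\leq\eta$.
\end{definition}

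The minimum \rsd{} of $\BW_n$ is $1$. Its shortest nonzero vectors are called
\emph{minimal}. There are $\Theta(K)$ of them, where throughout the paper
\[ K=2^{n(n+3)/2}. \]

\paragraph{Combinatorial bounds.}
The main theorem of~\cite{GP} and its accompanying lower bound say that, for
$2^{-n}\leq\eps\leq1$,
\begin{equation}\label{eq:GP}
2^{(n-\log\frac1\eps)\log\frac1{2\eps}}\;\leq\;\ell(1-\eps,n)\;\leq\;
4\cdot(1/\eps)^{16n}.
\end{equation}
We know of no later improvement to the upper bound. Our main result is the
following.

\begin{theorem}\label{thm:main}
Fix a real $\eta\geq0$. Write $\eta=m+1-\eps$ with $m=\lfloor\eta\rfloor$ and
$\eps\in(0,1]$, and let $j=\lfloor\log(1/\eps)\rfloor$. Then
\[
\ell(\eta,n)=\Theta_\eta(K^m\cdot N^{\alpha}),\qquad\text{where}\quad
\alpha=\begin{cases} j&\text{if $m=0$ or $j=0$,}\\
2j+2&\text{otherwise.}\end{cases}
\]
For $\eta\geq1$, the received word $r=0$ already attains this order.
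\end{theorem}

Some sample ranges are shown below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc|c}
\eta&[0,\frac12)&[\frac12,\frac34)&[\frac34,\frac78)&[1,\frac32)&
[\frac32,\frac74)&[\frac74,\frac{15}8)&[2,\frac52)\\ \hline
\text{order of }\ell(\eta,n)&1&N&N^2&K&KN^4&KN^6&K^2
\end{array}
\]
For comparison, the special-purpose bounds of~\cite{GP} at \rsd{} $\frac58$ and
$\frac34$ are about $N^{4.6}$ and $N^{9.2}$, while the true orders are $N$ and
$N^2$.

The constants in Theorem~\ref{thm:main} depend on $\eta$,
whereas~\eqref{eq:GP} lets $\eps$ vary with $n$. We improve the bound in that
setting too.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $c_0$ such that
$\ell(1-\eps,n)\leq c_0\cdot(1/\eps)^{n+10}$ for all $n\geq0$ and
$\eps\in(0,1]$.
\end{theorem}

The coefficient $1$ of $n$ is optimal, by Theorem~\ref{thm:main} with
$\eps=2^{-j}$.

\paragraph{Short vectors.}
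To go past the minimum distance we prove a structure theorem.

\begin{theorem}\label{thm:structure}
For every $R\geq1$ there is an integer $M(R)$ such that, for all $n$, every
$w\in\BW_n$ with $\delta(w,0)\leq R$ is a sum of at most $M(R)$ minimal
vectors.
\end{theorem}

The proof uses compactness, and we do not give an explicit value for $M(R)$.

\paragraph{List-decoding algorithm.}
The deterministic decoder of~\cite{GP}, which extends that of Micciancio and
Nicolosi~\cite{MN}, takes time $O(N^2)\cdot\ell(\eta,n)^2$ at any \rsd{} $\eta$.
Substituting Theorem~\ref{thm:main} sharpens its analysis.

\begin{corollary}
For fixed $\eps\in(0,1]$, the lattice $\BW_n$ can be list decoded at \rsd{}
$1-\eps$ in time $O_\eps(N^{2\lfloor\log(1/\eps)\rfloor+2})$. For fixed
$\eta\geq1$, it can be list decoded at \rsd{} $\eta$ in time
$N^{\lfloor\eta\rfloor\log N+O_\eta(1)}$.
\end{corollary}

\subsection{Proof Overview and Techniques}

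The analysis in~\cite{GP} cuts a vector into its left and right halves. The
automorphisms of the lattice supply about $N^2$ equally valid ways to cut, one
for each \emph{Pauli operator}, and we use all of them. The \emph{bias} of a
Pauli operator measures how unevenly it cuts a given vector.

\paragraph{Short vectors.}
If two anticommuting Pauli operators both have noticeable bias on a lattice
vector $w$, then $w$ is a sum of two noticeably shorter lattice vectors. If
there is no such pair, then after an automorphism $w$ consists of one large
coordinate and a pseudorandom remainder. Multiply the coordinates by a random
quadratic phase and add them up. The result is always a Gaussian integer, yet
the contribution of the remainder is nearly normally distributed. This forces
the remainder to vanish, and Theorem~\ref{thm:structure} follows by iteration.
Below \rsd{} $2$ we get sharper information: up to an automorphism, the vector
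lies in a Barnes-Wall lattice of explicitly bounded dimension.

\paragraph{Combinatorial bounds.}
For $\eta<1$, the Johnson bound divides the list into a constant number of
clusters, in each of which the description of vectors below \rsd{} $2$ applies.
After a change of coordinates, all members of a cluster are sparse. We then
show that the support of each member adds at most $j$ dimensions to a fixed
subspace of $\F_2^n$, which leaves $O(N^j)$ possibilities.

For $\eta\geq1$, we write each list element as a sum of minimal vectors and
group the summands into nearly orthogonal pieces. The piece that correlates
with the received word has only polynomially many possibilities. Every other
nonzero piece has about $K$ possibilities and uses up at least $1$ unit of
\rsd. The fractional part of $\eta$ then decides the polynomial factor.

\subsection{Comparison with Reed-Muller Codes}

For binary Reed-Muller codes of fixed degree, Gopalan, Klivans and
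Zuckerman~\cite{GKZ} bounded lists up to the minimum distance by combining a
Johnson-type argument with the Kasami-Tokura description~\cite{KT} of words of
less than twice the minimum weight. Our treatment of $\eta<1$ starts from the
same idea.

Past the minimum distance the two families behave differently. Kaufman, Lovett
and Porat~\cite{KLP} showed that for Reed-Muller codes, each doubling of the
radius multiplies the logarithm of the list size by roughly $n$. By
Theorem~\ref{thm:main}, for Barnes-Wall lattices this logarithm stays at
$\lfloor\eta\rfloor n^2/2+O_\eta(n)$.

The difference comes from carries. By its definition, $\BW_n$ consists of the
multilinear polynomials on $\{0,1\}^n$ whose degree-$d$ coefficients lie in
$\phi^d\G$. The cubic codeword $c=x_1x_2x_3\oplus x_4x_5x_6$, viewed as a
$0/1$-valued function, has degree-six coefficient $-2$. Hence
$\phi^3c\notin\BW_6$. In particular, the formula expressing $\BW_n$ through
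Reed-Muller codes, as quoted in Section~2.3 of the arXiv version of~\cite{GP},
does not hold literally under the $0/1$ embedding. The lower bound
in~\eqref{eq:GP} is unaffected, because it uses only indicators of subspaces.

\subsection{Other Related Work}

Corlay, Boutros, Ciblat and Brunel~\cite{CBCB} gave Barnes-Wall decoders with a
better dependence on the list size, relying on the list bounds of~\cite{GP}.
Mook and Peikert~\cite{MP} list decode another family of lattices up to the
Johnson radius.

The automorphisms of $\BW_n$ form a Clifford group (see Nebe, Rains and
Sloane~\cite{NRS}), and its minimal vectors are the stabilizer states of
quantum information (see Kliuchnikov and Sch\"onnenbeck~\cite{KS}). Kalra and
Sinha~\cite{KaS} bound the approximate Barnes-Wall norm of a state in terms of
its approximate stabilizer rank. Theorem~\ref{thm:structure} gives a bound in
the opposite direction for the exact quantities. In form it resembles the
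theorem of Green and Sanders~\cite{GS} on Boolean functions of small spectral
norm.

Two of our lemmas have close predecessors. First, Nebe~\cite{Nebe} excluded
lattice vectors with \rsd{} in $(1,\frac32)$, and Cao, Hu, Huang and
Yang~\cite{CHHY} proved that every value in $[1,2)$ has the form $2-2^{-j}$.
Lemma~\ref{lem:below2} adds to their theorem the dimension bound that we need
for counting. Its proof shares their ingredients: induction through Pauli cuts
(which they develop from~\cite{KS}), divisibility, and Parseval's identity.
Second, Bittel and Leone~\cite{BL} showed that the Clifford orbit of a state
with large stabilizer entropy is an approximate state design.
Lemma~\ref{lem:clt} is a variant of this for diagonal Clifford maps, which we
prove directly. The use of self-orthogonal codes to organize such moments is
also known~\cite{NRS,GNW}.

\paragraph{Organization.}
Section~\ref{sec:short} studies short vectors and proves
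Theorem~\ref{thm:structure}. Section~\ref{sec:bounds} proves
Theorems~\ref{thm:main} and~\ref{thm:uniform}. Section~\ref{sec:open} lists
some remaining questions.

\section{Short Vectors}\label{sec:short}

From now on we work with the rescaled lattice $\Lambda_n=\phi^{-n}\BW_n$. Then
\rsd{} becomes ordinary squared distance, minimal vectors have length $1$, and
$\ell(\eta,n)$ is the largest size of a list
$L(r,\eta)=\{w\in\Lambda_n:\len{w-r}^2\leq\eta\}$. The recursion reads
\begin{equation}\label{eq:rec}
\Lambda_n=\{\phi^{-1}[w_0,w_1]: w_0,w_1\in\Lambda_{n-1},\
w_0-w_1\in\phi\Lambda_{n-1}\}.
\end{equation}
Coordinates are indexed by $x\in\F_2^n$, the standard basis vectors are $e_x$,
and $\ip{v,w}=\sum_x\overline{v(x)}w(x)$.

The $n$-fold tensor products of $[0,1]$ and $\phi^{-1}[1,1]$ form a $\G$-basis
of $\Lambda_n$. They are unit vectors, their coordinate sums lie in $\G$, and
their inner products lie in $\phi^{-n}\G\subseteq2^{-\lceil n/2\rceil}\G$. So
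every $w\in\Lambda_n$ satisfies
\begin{equation}\label{eq:integral}
\sum_x w(x)\in\G,\qquad\text{and}\qquad
\len w^2\in2^{-\lfloor(n-1)/2\rfloor}\Z\quad\text{if }n\geq1.
\end{equation}

\subsection{Helpful Lemmas}

This subsection collects standard material. For $a,b\in\F_2^n$, let
$X^ae_x=e_{x+a}$ and $Z^be_x=(-1)^{b\cdot x}e_x$. We write $X_k,Z_k$ when the
exponent is the $k$th unit vector. A \emph{Pauli} is an operator
$\pm i^{a\cdot b}X^aZ^b$. Its \emph{label} is $(a,b)$, and it is \emph{proper}
if its label is nonzero. Paulis are Hermitian and square to $I$. Two of them
commute or anticommute according to whether the symplectic form
$a\cdot b'+a'\cdot b$ of their labels is $0$ or $1$. The product of two
commuting Paulis is a Pauli, and the labels add. A subspace of labels is
\emph{isotropic} if the form vanishes on it, in which case its dimension is at
most $n$.

By a \emph{Clifford map} we mean a unitary automorphism of $\Lambda_n$ that
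permutes the Paulis under conjugation. The gates $\mathrm{diag}(1,i)$,
$\phi^{-1}\bigl[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr]$ and
controlled-NOT are Clifford maps, and up to phases they generate the usual
Clifford group. This gives the following.

\begin{fact}[see~\cite{CRSS,NRS,KS}]\label{fact:clifford}
\
\begin{enumerate}
\item The Paulis, the coordinate permutations induced by
$\mathrm{GL}_n(\F_2)$, and the maps $e_x\mapsto i^{q(x)}e_x$ with
\begin{equation}\label{eq:q}
q(x)=\sum_k c_kx_k+2\sum_{k<l}c_{kl}x_kx_l \bmod 4,\qquad
c_k\in\Z_4,\ c_{kl}\in\{0,1\},
\end{equation}
are Clifford maps. (Here each $x_k$ is read as the integer $0$ or $1$.)
\item Any $k$ commuting Paulis with linearly independent labels can be
conjugated to $Z_1,\ldots,Z_k$ by a Clifford map. Any anticommuting pair can be
conjugated to $Z_1,X_1$.
\end{enumerate}
\end{fact}

By~\eqref{eq:rec}, $[v,0]\in\Lambda_n$ if and only if $v\in\Lambda_{n-1}$.
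Together with Fact~\ref{fact:clifford}, this shows that the lattice vectors
supported on a $d$-dimensional subspace $V\subseteq\F_2^n$ form an isometric
copy of $\Lambda_d$. This copy contains the minimal vector
$\phi^{-d}\mathbf 1_V$.

The \emph{bias} of a Pauli $P$ on $w\in\C^N$ is the real number
$\beta_w(P)=\ip{w,Pw}$. A sum $\sum_P$ always runs over one Pauli for each
label. These Paulis form an orthogonal basis of the $N\times N$ matrices, so
Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_P\beta_v(P)\beta_w(P)=N\abs{\ip{v,w}}^2 .
\end{equation}

\begin{lemma}\label{lem:split}
Let $w\in\Lambda_n$.
\begin{enumerate}
\item For every proper Pauli $P$, the vector $w^P=\phi^{-1}(I-P)w$ lies in
$\Lambda_n$, and $\len{w^P}^2=\len w^2-\beta_w(P)$.
\item If $P,Q$ are anticommuting Paulis, then $w$ is the sum of two lattice
vectors of squared lengths $\len w^2-\beta_w(P)$ and $\len w^2-\beta_w(Q)$.
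\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{fact:clifford} we may take $P=Z_1$ and $Q=X_1$. Write
$w=\phi^{-1}[w_0,w_1]$ as in~\eqref{eq:rec}. Then
$\len w^2-\beta_w(P)=\len{w_1}^2$ and
$\len w^2-\beta_w(Q)=\frac12\len{w_0-w_1}^2$. The claims follow from
$w^P=-i[0,w_1]$ and $w=\phi^{-1}[w_1,w_1]+\phi^{-1}[w_0-w_1,0]$.
\end{proof}

For $w\neq0$, let $S(w)$ be the set of labels of the Paulis that fix $w$. It is
an isotropic subspace. The \emph{nullity} of $w$ is $\nu(w)=n-\dim S(w)$; this
is the stabilizer nullity of~\cite{BCHK}, and Clifford maps preserve it. If
$w\in\Lambda_n$ has nullity $t$, then by Fact~\ref{fact:clifford} some Clifford
map takes $w$ to a vector fixed by $Z_1,\ldots,Z_{n-t}$. That vector is
$e_0\otimes w'$ for some $w'\in\Lambda_t$, and $w'$ has the same length and
nullity as $w$.

\begin{lemma}\label{lem:count}
\
\begin{enumerate}
\item A minimal vector has nullity $0$, and all its biases lie in $\{0,\pm1\}$.
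\item Fix $R$ and $t$. The number of vectors in $\Lambda_n$ with nullity $t$
and squared length at most $R$ is $\Theta_{R,t}(KN^t)$ if $\Lambda_t$ contains
such a vector, and is zero otherwise.
\end{enumerate}
In particular, there are $\Theta(K)$ minimal vectors.
\end{lemma}

\begin{proof}
Let $s$ be minimal, and let $P$ be proper with $\beta_s(P)>0$. Then
$\len{s^P}<1$, so $s^P=0$ and $Ps=s$. Hence all biases lie in $\{0,\pm1\}$,
and~\eqref{eq:parseval} gives $\abs{S(s)}=N$.

A vector of nullity $t$ determines an isotropic subspace of dimension $n-t$,
together with one of the $2^{n-t}$ joint eigenspaces of the corresponding
Paulis. By the standard count of isotropic subspaces, the number of such
eigenspaces is
\[ 2^{n-t}\cdot\genfrac{[}{]}{0pt}{}{n}{t}_2\cdot\prod_{k=t+1}^n(2^k+1)
=\Theta_t(KN^t). \]
By the remark before the lemma, each eigenspace contains exactly as many of the
vectors in question as $\Lambda_t$ does.
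\end{proof}

\begin{lemma}[Johnson bound]\label{lem:johnson}
Suppose that $k$ points lie within squared distance $\rho$ of a point $r$, and
that their pairwise squared distances are at least $D>2\rho$. Then
$k\leq D/(D-2\rho)$.
\end{lemma}

\begin{proof}
Calling the points $y_l$, we have
$k(k-1)D\leq\sum_{l,l'}\len{y_l-y_{l'}}^2\leq2k\sum_l\len{y_l-r}^2\leq2k^2\rho$.
\end{proof}

\subsection{Below Twice the Minimum}

The first assertion of the next lemma is due to Cao, Hu, Huang and
Yang~\cite{CHHY}. We need the second, and one induction proves both.

\begin{lemma}\label{lem:below2}
Let $w\in\Lambda_n$ with $0<\len w^2<2$. Then $\len w^2=2-2^{-j}$ for an
integer $j\geq0$, and $\nu(w)\leq2j+2$.
\end{lemma}

\begin{proof}
The claim holds for minimal vectors, and hence for $n=0$. Let $n\geq1$. By
induction, the claim holds for all vectors of $\Lambda_n$ with nullity less
than $n$. So assume that $\nu(w)=n$ and $\len w^2=2-\eps$ with $0<\eps<1$.

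Put $h=\lfloor(n-1)/2\rfloor$. By~\eqref{eq:integral}, $\eps$ is a multiple of
$2^{-h}$. If $\eps=2^{-h}$ we are done, since $n\leq2h+2$. We suppose that
$\eps\geq2^{1-h}$ and derive a contradiction.

Let $P$ be a proper Pauli with $\beta_w(P)>0$. The vector $y=w^P$ is nonzero,
because no proper Pauli fixes $w$. It is shorter than $w$ and is fixed by $-P$,
so the claim holds for $y$. Thus for some integer $k\geq0$,
\[ \len y^2=2-2^{-k},\qquad\nu(y)\leq2k+2,\qquad\beta_w(P)=2^{-k}-\eps. \]
Call $P$ \emph{heavy} if $k=0$. It follows that every proper Pauli has bias
less than $1$, and is heavy if its bias is at least $\frac12$.

Suppose that $P$ has positive bias but is not heavy. From
$2^{-k}>\eps\geq2^{1-h}$ we get $k\leq h-2$, so $\nu(y)\leq n-3$. Therefore $y$
is fixed by a Pauli $Q$ whose label is neither zero nor the label of $P$. Since
$Q$ and $-P$ both fix $y$, they commute, and
\[ \tfrac32\leq\len y^2=\ip{y,Qy}=\ip{w,(I-P)Qw}=\beta_w(Q)+\beta_w(-PQ). \]
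So the proper Paulis $Q$ and $-PQ$ are both heavy. We conclude that the label
of every Pauli with nonzero bias lies in the span of the heavy labels.

If all heavy Paulis commuted, this span would be isotropic. The sum
$\sum_P\beta_w(P)^2=N\len w^4$ would then have at most $N$ nonzero terms. That
is impossible, as the identity contributes $\len w^4$ and every other term is
smaller. So two heavy Paulis anticommute, and Lemma~\ref{lem:split} gives
$w=s+s'$ with $s,s'$ minimal and $2\re\ip{s,s'}=-\eps$.

If a proper Pauli had both $s$ and $s'$ as eigenvectors, the eigenvalues would
agree because $\ip{s,s'}\neq0$, contradicting $\nu(w)=n$. By
Lemma~\ref{lem:count}, only the identity contributes to~\eqref{eq:parseval} for
the pair $s,s'$, so $\abs{\ip{s,s'}}^2=1/N$. Hence
$\eps\leq2^{1-n/2}<2^{1-h}$, a contradiction.
\end{proof}

\subsection{Beyond Twice the Minimum}

We begin with a central limit theorem that does not involve the lattice.

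\begin{lemma}\label{lem:clt}
Let $g\in\C^N$ run through a sequence of vectors, where $N=2^n$ may vary along
the sequence, such that
\[ \len g\to\sigma<\infty,\qquad\len g_\infty\to0,\qquad
\frac1N\sum_P\beta_g(P)^4\to0. \]
Let $Y=\sum_xi^{q(x)}g(x)$, where $q$ is as in~\eqref{eq:q} with independent
uniform coefficients. Then $Y$ converges in distribution to $\sigma$ times a
standard complex normal variable.
\end{lemma}

\begin{proof}
We use the method of moments. Fix $p,p'\geq0$ with $k=p+p'\geq1$. We must show
that $\E[Y^p\overline Y^{p'}]$ tends to $p!\,\sigma^{2p}$ if $p=p'$, and to $0$
otherwise.

Put $g_l=g$ for $l\leq p$ and $g_l=\overline g$ for $p<l\leq k$. For a linear
code $T\subseteq\F_2^k$, let $T^n$ be the set of $n\times k$ matrices with all
rows in $T$. Writing $x_1,\ldots,x_k\in\F_2^n$ for the columns of a matrix $x$,
define
\[ \mu(T)=\sum_{x\in T^n}\prod_{l=1}^kg_l(x_l). \]
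Call $T$ a \emph{matching} if it is spanned by $k/2$ words of weight two with
disjoint supports. We first show that $\mu(T)\to0$ for every self-orthogonal
$T$ that is not a matching.

\medskip\noindent\emph{Codes of dimension less than $k/2$.}
Let $T$ be self-orthogonal of dimension $d$, and let $J$ be an information set.
A codeword supported inside $J$ is orthogonal to all of $T|_J=\F_2^J$, so it is
zero. Hence the complement of $J$ contains a second information set $J'$. Bound
the factors outside $J\cup J'$ by $\len g_\infty$, and apply Cauchy-Schwarz to
the products over $J$ and over $J'$. This gives
\begin{equation}\label{eq:infoset}
\sum_{x\in T^n}\prod_{l=1}^k\abs{g(x_l)}\leq\len g_\infty^{k-2d}\,\len g^{2d}
\end{equation}
for self-orthogonal codes of any length $k$ and dimension $d$. In particular
$\mu(T)\to0$ if $d<k/2$.

\medskip\noindent\emph{Self-dual codes.}
Let $T=T^\perp$ not be a matching. A code is spanned by its nonzero words of
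inclusion-minimal support. In $T$ all weights are even, and distinct words of
weight two are disjoint. So some inclusion-minimal support $C$ has
$\abs C\geq4$. Let $D$ be its complement, and let $A\subseteq\F_2^C$ and
$B\subseteq\F_2^D$ be the subcodes of $T$ supported on $C$ and on $D$. By
minimality, $A=\{0,\mathbf 1_C\}$.

By self-duality, the projections of $T$ to $C$ and $D$ are $A^\perp$ and
$B^\perp$. They induce isomorphisms
$A^\perp/A\cong T/(A\oplus B)\cong B^\perp/B$. So $T^n$ is a disjoint union of
products $\xi\times\xi'$, in which each coset $\xi$ of $A^n$ in $(A^\perp)^n$
and each coset $\xi'$ of $B^n$ in $(B^\perp)^n$ occurs exactly once. Let
$F(\xi)$ be the sum of $\prod_{l\in C}g_l(x_l)$ over $\xi$, and let $G(\xi')$ be
the sum of $\prod_{l\in D}g_l(x_l)$ over $\xi'$. By Cauchy-Schwarz,
\[ \abs{\mu(T)}^2\leq\sum_\xi\abs{F(\xi)}^2\cdot\sum_{\xi'}\abs{G(\xi')}^2 . \]
Expanding the second factor gives a sum over matrices with rows in the code
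$\{(z,z+b):z\in B^\perp,\ b\in B\}$. This code is self-orthogonal, with length
$2\abs D$ and dimension $\abs D$. So the second factor is at most
$\len g^{2\abs D}$ by~\eqref{eq:infoset}. For the first factor, $(A^\perp)^n$
is defined by $\sum_{l\in C}x_l=0$, and the indicator of this condition is
$\frac1N\sum_b\prod_{l\in C}(-1)^{b\cdot x_l}$. Therefore
\begin{align*}
\sum_\xi\abs{F(\xi)}^2
&=\sum_{a\in\F_2^n}\ \sum_{x\in(A^\perp)^n}\ \prod_{l\in C}
\overline{g_l(x_l+a)}\,g_l(x_l)
=\frac1N\sum_{a,b}\prod_{l\in C}\ip{g_l,X^aZ^bg_l}\\
&\leq\frac1N\sum_P\abs{\beta_g(P)}^{\abs C}
\leq\len g^{2\abs C-8}\cdot\frac1N\sum_P\beta_g(P)^4\to0 .
\end{align*}
The first inequality uses that $X^aZ^b$ is a real matrix, so replacing $g$ by
$\overline g$ does not change $\abs{\ip{g,X^aZ^bg}}$. Hence $\mu(T)\to0$.

\medskip\noindent\emph{The moments.}
For $z\in\F_2^k$, read as a $0/1$ vector, let
$\omega(z)=\sum_{l\leq p}z_l-\sum_{l>p}z_l\bmod4$. Then
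$\omega(z+z')=\omega(z)+\omega(z')+2\,z\cdot z'$. Call a code \emph{admissible}
if $\omega$ vanishes on it. Admissible codes are self-orthogonal.

Expand $Y^p\overline Y^{p'}$ as a sum over $n\times k$ matrices $x$, and
average over $q$. The phase of the term $x$ averages to $1$ if the rows of $x$
are pairwise orthogonal and all have $\omega=0$, and to $0$ otherwise. The
condition says exactly that the row space of $x$ is admissible. Thus
\[ \E[Y^p\overline Y^{p'}]=\sum_{T\text{ admissible}}\mu^*(T), \]
where $\mu^*(T)$ is the part of $\mu(T)$ coming from matrices with row space
exactly $T$. We have $\mu(T)=\sum_{T'\subseteq T}\mu^*(T')$, and every proper
subcode of an admissible code has dimension less than $k/2$. Induction on the
dimension now gives $\mu^*(T)=\mu(T)+o(1)$.

The number of codes depends only on $k$, so only admissible matchings
contribute to the limit. A matching is admissible exactly when each of its
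pairs joins an index $l\leq p$ to an index $l>p$. There are $p!$ of these if
$p=p'$, and none otherwise. Each has $\mu(T)=\len g^k\to\sigma^k$.
\end{proof}

For lattice vectors, the normal limit conflicts with the integrality
in~\eqref{eq:integral}.

\begin{lemma}\label{lem:dichotomy}
For every $R\geq1$ there is a $c>0$ such that the following holds for all $n$.
If $w\in\Lambda_n$ has $\len w^2\leq R$ and is not a $\G$-multiple of a minimal
vector, then there are anticommuting Paulis $P,Q$ with
$\beta_w(P),\beta_w(Q)\geq c$.
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples $w$ with $c\to0$. For each
of them, the Paulis with $\abs{\beta_w(P)}\geq c$ commute pairwise. After a
Clifford map they are all diagonal, so $\abs{\ip{w,X^aZ^bw}}<c$ whenever
$a\neq0$. Translating the coordinates preserves this property, so we may also
assume that $\lambda=w(0)$ is a coordinate of largest modulus. Write
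$w=\lambda e_0+g$.

We check the hypotheses of Lemma~\ref{lem:clt} for $g$. For $a\neq0$,
\[ \abs{w(a)}^2\leq\abs{\overline{w(a)}\,w(0)}
=\Bigl\lvert\frac1N\sum_b\ip{w,X^aZ^bw}\Bigr\rvert\leq c, \]
so $\len g_\infty\leq\sqrt c$. A non-diagonal Pauli $P$ has $\ip{e_0,Pe_0}=0$,
and hence $\abs{\beta_g(P)}\leq c+2\sqrt{Rc}$. The diagonal Paulis satisfy
$\abs{\beta_g(Z^b)}\leq R$ and
$\frac1N\sum_b\beta_g(Z^b)^2=\sum_x\abs{g(x)}^4\leq Rc$.
Using~\eqref{eq:parseval} for the non-diagonal terms, we get
\[ \frac1N\sum_P\beta_g(P)^4\leq(c+2\sqrt{Rc})^2R^2+R^3c\to0 . \]
Pass to a subsequence along which $\lambda\to\lambda^*$ and $\len g\to\sigma$.

By Lemma~\ref{lem:clt}, the variable $\lambda+Y=\sum_xi^{q(x)}w(x)$ converges
in distribution to a complex normal variable with mean $\lambda^*$ and variance
$\sigma^2$. On the other hand, by Fact~\ref{fact:clifford} it is always the
coordinate sum of a lattice vector, so it lies in $\G$. As $\G$ is closed, the
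limit is supported on $\G$. This forces $\sigma=0$ and $\lambda^*\in\G$. The
lattice vectors $w-\lambda^*e_0$ therefore have length tending to $0$, so they
eventually vanish. Then $w$ is a $\G$-multiple of the minimal vector $e_0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $c$ be given by Lemma~\ref{lem:dichotomy}. By that lemma and
Lemma~\ref{lem:split}, a lattice vector $w$ with $\len w^2\leq R$ is either a
$\G$-multiple of a minimal vector, or a sum of two lattice vectors of squared
length at most $\len w^2-c$. Splitting recursively must stop within depth
$R/c$. So $w$ is a sum of at most $2^{R/c}$ vectors $\lambda s$, where $s$ is
minimal, $\lambda\in\G$ and $\abs\lambda^2\leq R$. Each $\lambda s$ is a sum of
at most $\abs\lambda^2$ of the minimal vectors $\pm s,\pm is$. Thus
$M(R)=\lceil R\cdot2^{R/c}\rceil$ suffices.
\end{proof}

\section{Combinatorial Bounds}\label{sec:bounds}

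The first three subsections prove Theorem~\ref{thm:main}. In them, $\eta$, $m$,
$\eps$ and $j$ are as in that theorem, so that
\[ 2^{-(j+1)}<\eps\leq2^{-j}, \]
and implied constants may depend on $\eta$.

\subsection{Up to the Minimum Distance}

We first show that a lattice vector whose support extends in many independent
directions from a subspace must have substantial length outside it. The proof
is the averaging argument familiar from generalized Hamming weights
(compare~\cite{GGR}).

\begin{lemma}\label{lem:support}
Let $w\in\Lambda_n$ and let $U\subseteq\F_2^n$ be a subspace. Let $V$ be the
span of $U$ and the support of $w$, and let $h=\dim V/U$. Then
$\sum_{x\notin U}\abs{w(x)}^2\geq1-2^{-h}$.
\end{lemma}

\begin{proof}
Assume $h\geq1$. Each of the $2^h-1$ nonzero linear functionals on $V/U$ can be
written as $x\mapsto b\cdot x$, and is nonzero somewhere on the support of $w$.
So the lattice vector $w^{Z^b}$ is nonzero, and
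\[ \sum_{x:\,b\cdot x=1}\abs{w(x)}^2=\tfrac12\len{w^{Z^b}}^2\geq\tfrac12 . \]
Add up these $2^h-1$ inequalities. Points of $U$ are never counted, and each
point of $V\setminus U$ is counted $2^{h-1}$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound for $m=0$]
Let $L=L(r,1-\eps)$. We show that $\abs L=O(N^j)$.

\medskip\noindent\emph{Clustering.}
Given $L'\subseteq L$, choose a maximal subset of $L'$ whose pairwise squared
distances exceed $2-\eps$. By Lemma~\ref{lem:johnson} it has at most $2/\eps$
points. So $L'$ is covered by at most $2/\eps$ balls of squared radius $2-\eps$
centered in $L'$. Apply this first to $L$, and then to the part of $L$ in each
ball with the center removed. Apart from at most $2/\eps$ points, $L$ is then
covered by at most $4/\eps^2$ sets of the form
\[ L_{u,v}=\{w\in L\setminus\{u\}:\len{w-u}^2\leq2-\eps,\
\len{w-v}^2\leq2-\eps\}, \]
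where $u,v\in L$ and $0<\len{v-u}^2\leq2-\eps$. It suffices to bound one such
set. Translating by $-u$, we may assume that $u=0$, and so $\len r\leq1$.

\medskip\noindent\emph{Sparsity.}
By Lemma~\ref{lem:below2}, the vector $v$ and every $w\in L_{0,v}$ have nullity
at most $t=2j+2$. After applying one Clifford map to everything, we may assume
that $v$ has at most $2^t$ nonzero coordinates. Let $w\in L_{0,v}$. Since $v$
and $w$ are nonzero lattice vectors,
\[ \eps\leq\len v^2+\len w^2-\len{v-w}^2=2\re\ip{v,w}
\leq2\len v_1\len w_\infty\leq2^{(t+3)/2}\len w_\infty . \]
As $\eps^2>2^{-t}$, this gives $\len w_\infty^2\geq2^{-2t-3}$.

Let $A$ be the image of $S(w)$ under the projection $(a,b)\mapsto a$. For
$a\in A$ we have $\abs{w(x+a)}=\abs{w(x)}$ for all $x$. Hence
$\abs A\cdot\len w_\infty^2\leq\len w^2\leq2$, and $\dim A\leq2t+4$. The space
$\{b:(0,b)\in S(w)\}$ therefore has dimension at least $n-3t-4$. For each $b$
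in it, $b\cdot x$ is constant on the support of $w$. So $w$ has at most
$\kappa=2^{3t+4}$ nonzero coordinates.

\medskip\noindent\emph{Counting.}
Since $\eps>2^{-(j+1)}$, there is a constant $\theta>0$ with
\[ \bigl(\sqrt{1-\eps}+\sqrt{\kappa\theta}\bigr)^2<1-2^{-(j+1)} . \]
Let $U$ be the span of $\{x:\abs{r(x)}^2>\theta\}$. It does not depend on $w$,
and $\dim U\leq1/\theta$. On the at most $\kappa$ points of the support of $w$
outside $U$, the vector $r$ has length at most $\sqrt{\kappa\theta}$ and $w-r$
has length at most $\sqrt{1-\eps}$. By the triangle inequality,
$\sum_{x\notin U}\abs{w(x)}^2<1-2^{-(j+1)}$.

Lemma~\ref{lem:support} now shows that $w$ is supported on
$U+\mathrm{span}(x_1,\ldots,x_j)$ for some $x_1,\ldots,x_j\in\F_2^n$. There are
at most $N^j$ such subspaces. Each has dimension at most $j+1/\theta$, and so
supports only $O(1)$ lattice vectors of squared length at most $2$.
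\end{proof}

We record a consequence for later use. (The bound~\eqref{eq:GP} would serve
equally well here.)

\begin{corollary}\label{cor:neighbors}
Fix $R\geq1$ and $\gamma\in(0,1]$. For any $y\in\C^N$ with $\len y^2\leq R$,
the number of minimal vectors $s$ with $\abs{\ip{y,s}}>\gamma$ is
$N^{O_{R,\gamma}(1)}$.
\end{corollary}

\begin{proof}
After multiplying $s$ by a power of $i$, we have
$\re\ip{y,s}>\gamma/\sqrt2$. For $r=\gamma y/(\sqrt2R)$ this gives
$\len{s-r}^2\leq1-\gamma^2/(2R)$. So the number is at most
$4\,\ell(1-\gamma^2/(2R),n)$.
\end{proof}

\subsection{Beyond the Minimum Distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound for $m\geq1$]
Let $L=L(r,\eta)$ be nonempty. After a translation we may assume that $0\in L$.
Then $\len r^2\leq\eta$, and $\len w^2\leq4\eta$ for all $w\in L$. Let
$M=M(4\eta)$ be given by Theorem~\ref{thm:structure}, and fix $\gamma>0$ so
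small that
\[ \eps'=\eps-(M+1)^2\gamma>2^{-(j+1)} . \]

Write each $w\in L$ as a sum $s_1+\cdots+s_k$ of $k\leq M$ minimal vectors, and
put $s_0=-r$. Form the graph on $\{0,\ldots,k\}$ in which $l\neq l'$ are
adjacent when $\abs{\ip{s_l,s_{l'}}}>\gamma$. Sum the vectors $s_l$ over each
connected component. The component of vertex $0$ gives $w_0-r$ for some
$w_0\in\Lambda_n$. Let $w_1,\ldots,w_p$ be the nonzero sums given by the other
components. Then $w=w_0+w_1+\cdots+w_p$.

In the expansion of $\len{w-r}^2=\len{\sum_{l=0}^ks_l}^2$, the terms from
different components total at most $(M+1)^2\gamma$ in absolute value. Therefore
\begin{equation}\label{eq:budget}
\len{w_0-r}^2+\sum_{l=1}^p\len{w_l}^2\leq m+1-\eps' .
\end{equation}
Since $\len{w_l}\geq1$ for $l\geq1$, we have $p\leq m$. We count the possible
tuples $(w_0,\ldots,w_p)$ in three cases.

\medskip\noindent\emph{Case 1: $p\leq m-1$.}
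Choose a rooted spanning tree in each component, taking vertex $0$ as the root
of its own. There are $O(1)$ shapes for each tree. By
Corollary~\ref{cor:neighbors}, the vector at a non-root vertex has $N^{O(1)}$
possibilities given the vector at its parent. So $w_0$ has $N^{O(1)}$
possibilities, and every other $w_l$ has $K\cdot N^{O(1)}$. The total is
$K^{m-1}N^{O(1)}=O(K^m)$, because $K$ is superpolynomial in $N$.

\medskip\noindent\emph{Case 2: $p=m$, and $w_1,\ldots,w_m$ are all minimal.}
By~\eqref{eq:budget}, $w_0\in L(r,1-\eps')$. Since
$\lfloor\log(1/\eps')\rfloor=j$, the bound of the previous subsection leaves
$O(N^j)$ possibilities for $w_0$. The total is $O(K^mN^j)$.

\medskip\noindent\emph{Case 3: $p=m$, and one of $w_1,\ldots,w_m$, say $w_1$,
is not minimal.}
By~\eqref{eq:budget}, each of $w_1,\ldots,w_m$ has squared length at most
$2-\eps'<2-2^{-(j+1)}$. By Lemma~\ref{lem:below2}, a non-minimal one has
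squared length between $\frac32$ and $2-2^{-j}$, and nullity at most $2j+2$. In
particular this case requires $j\geq1$. Applying~\eqref{eq:budget} again shows
that $w_2,\ldots,w_m$ are minimal and that $\len{w_0-r}^2\leq\frac12-\eps'$. So
$w_0$ has $O(1)$ possibilities by Lemma~\ref{lem:johnson}, and $w_1$ has
$O(KN^{2j+2})$ by Lemma~\ref{lem:count}. The total is $O(K^mN^{2j+2})$.

\medskip
Adding the cases gives $\abs L=O(K^m)$ if $j=0$, and $\abs L=O(K^mN^{2j+2})$ if
$j\geq1$.
\end{proof}

\subsection{Lower Bounds}

Let $\ell_0(\eta,n)=\abs{L(0,\eta)}$. Adding a generic minimal vector raises
the squared length by about $1$, and the next lemma shows that few of the
resulting sums coincide.

\begin{lemma}\label{lem:addone}
For fixed $\eta\geq1$, we have $\ell_0(\eta+1,n)=\Omega(K\cdot\ell_0(\eta,n))$.
\end{lemma}

\begin{proof}
Let $R=\eta+1$ and $\gamma=1/(8R)$. For $v\in L(0,\eta)$ and $s$ minimal, call
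the pair $(v,s)$ \emph{good} if
\begin{enumerate}
\item $\re\ip{v,s}\leq0$, and
\item no minimal vector $s'$ has both $\abs{\ip{v,s'}}>\gamma$ and
$\abs{\ip{s,s'}}>\gamma$.
\end{enumerate}
For a given $v$, at least half of all minimal vectors $s$ satisfy the first
condition. By two applications of Corollary~\ref{cor:neighbors}, only
$N^{O(1)}$ violate the second. So there are $\Omega(K\cdot\ell_0(\eta,n))$ good
pairs. Each has $\len{v+s}^2\leq R$, and taking $s'=s$ shows that
$\abs{\ip{v,s}}\leq\gamma$.

Suppose that $k$ distinct good pairs $(v_l,s_l)$ have the same sum $w$. The
$s_l$ are then distinct. If $\abs{\ip{s_l,s_{l'}}}>\gamma$ for some $l\neq l'$,
the second condition gives
\[ 1\leq\len{s_l-s_{l'}}^2=\ip{v_{l'}-v_l,\,s_l-s_{l'}}\leq4\gamma, \]
which is false. So these inner products all have modulus at most $\gamma$, and
\[ k^2(1-\gamma)^2\leq\Bigl\lvert\Bigl\langle w,\sum_ls_l\Bigr\rangle
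\Bigr\rvert^2\leq R(k+k^2\gamma)=Rk+k^2/8 . \]
Hence $k\leq2R$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, lower bound]
For $m=0$ we use the construction of~\cite{GP}. Let $r=\phi^{-j}e_0$. For each
subspace $V$ of dimension $j$, the lattice vector $\phi^{-j}\mathbf 1_V$ has
squared distance $1-2^{-j}\leq1-\eps$ from $r$. There are at least
$2^{j(n-j)}=\Omega(N^j)$ such subspaces.

For $m\geq1$ we bound $\ell_0(\eta,n)$ from below. By Lemma~\ref{lem:addone},
it is enough to treat $m=1$. If $j=0$, the minimal vectors give $\Omega(K)$. If
$j\geq1$, put $t=2j+2$ and consider
\[ w=e_0-2^{-(j+1)}\mathbf 1_{\F_2^t}. \]
This lies in $\Lambda_t$, because $2^{j+1}$ is a unit multiple of $\phi^t$. Its
squared length is $2-2^{-j}\leq\eta$. Its coordinate at $0$ is strictly larger
in modulus than all the others, so any Pauli that fixes $w$ is diagonal. It has
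full support, so that Pauli is the identity. Thus $\nu(w)=t$, and
Lemma~\ref{lem:count} gives $\ell_0(\eta,n)=\Omega(KN^{2j+2})$.
\end{proof}

\subsection{A Uniform Bound}

For Theorem~\ref{thm:uniform} we return to the recursion of~\cite{GP}, which
bounds one half by induction and the other by the Johnson bound. The new step
is to choose a cut that divides the error almost evenly for most of the list.

\begin{lemma}\label{lem:balanced}
Let $n\geq1$ and $0<\tau<\eps\leq1$, with $N\tau^2>1$. Then
\[ \ell(1-\eps,n)\leq\Bigl(1-\frac1{N\tau^2}\Bigr)^{-1}\cdot
\frac{\ell(1-\eps+\tau,\,n-1)}{\eps-\tau}. \]
\end{lemma}

\begin{proof}
Let $w\in L(r,1-\eps)$. By~\eqref{eq:parseval}, the average of
$\beta_{w-r}(P)^2$ over the $N^2-1$ nonzero labels is
$\len{w-r}^4/(N+1)\leq1/N$. By Markov's inequality and averaging over the list,
some proper $P$ has $\abs{\beta_{w-r}(P)}\leq\tau$ for at least a
$1-1/(N\tau^2)$ fraction of the list elements $w$. After a Clifford map we may
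assume that $P=Z_1$.

Write $r=\phi^{-1}[r_0,r_1]$, and write each such $w$ as
$\phi^{-1}[w_0,w_1]$. For both $b=0$ and $b=1$,
\[ \len{w_b-r_b}^2=\len{w-r}^2+(-1)^b\beta_{w-r}(Z_1)\leq1-\eps+\tau . \]
So $w_0$ has at most $\ell(1-\eps+\tau,n-1)$ possibilities. Given $w_0$, the
vector $w_1$ lies in $w_0+\phi\Lambda_{n-1}$, which has squared minimum
distance $2$. By Lemma~\ref{lem:johnson}, it has at most $1/(\eps-\tau)$
possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Theorem~\ref{thm:main} with $\eta=1$ gives an absolute constant $c_1$ such that
$\ell(1,k)\leq c_12^{k(k+3)/2}$ for all $k\geq0$. Let
$n_0=\lceil2\log(1/\eps)\rceil+6$. For $k\leq n_0$ we have
$(k+3)/2\leq\log(1/\eps)+5$, and so
\begin{equation}\label{eq:base}
\ell(1,k)\leq c_1\cdot2^{5k}\cdot(1/\eps)^k\leq2^{35}c_1\cdot(1/\eps)^{k+10}.
\end{equation}
This settles the case $n\leq n_0$.

Now let $n>n_0$. For $n_0<k\leq n$, put
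$\tau_k=\frac\eps8\cdot2^{-(k-n_0)/4}$, and define $\eps_n=\eps$ and
$\eps_{k-1}=\eps_k-\tau_k$. Since $\sum_{l\geq0}2^{-l/4}<8$ and
$2^{n_0}\geq64/\eps^2$, we have
\[ \eps_{k-1}\geq\eps\,(1-2^{-(k-n_0)/4})>0
\qquad\text{and}\qquad 2^k\tau_k^2\geq2^{(k-n_0)/2}>1 . \]
Applying Lemma~\ref{lem:balanced} with parameters $\eps_k,\tau_k$ for
$k=n,\ldots,n_0+1$ yields
\[ \ell(1-\eps,n)\leq\ell(1,n_0)\cdot(1/\eps)^{n-n_0}\cdot
\prod_{l\geq1}(1-2^{-l/2})^{-1}(1-2^{-l/4})^{-1}. \]
The product converges to an absolute constant, and~\eqref{eq:base} with $k=n_0$
finishes the proof.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

The first question is how fast $M(R)$ grows. Is it polynomial in $R$? A
quantitative form of Theorem~\ref{thm:structure} would give list bounds for
radii $\eta$ that grow with $n$, which Theorem~\ref{thm:main} does not address.

For $\eps=N^{-o(1)}$ tending to zero, Theorem~\ref{thm:uniform} and the lower
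bound in~\eqref{eq:GP} give $\ell(1-\eps,n)=N^{(1+o(1))\log(1/\eps)}$. For
$\eps=N^{-c}$ with constant $c>0$, the two bounds still differ in the
coefficient of $n^2$ in the exponent.

Finally, the decoder of~\cite{GP} is quadratic in the list size. Now that the
order of the list size is known, one can ask for a decoder that runs in time
$O_\eta(N\cdot\ell(\eta,n))$, the time needed to write down a worst-case list,
at every constant radius.

\end{document}
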